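\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\HH}{\widetilde{\mathrm{Homeo}}_+(S^1)}
\newcommand{\PSL}{\mathit{PSL}(2,\R)}

\title{Winding numbers and deformations of taut foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, without contact topology, of Bowden's theorem that taut foliations which are homotopic as foliations need not be homotopic as taut foliations, even up to diffeomorphism and change of orientation. The obstruction is the winding number of a plane curve that records how two elements of the fundamental group move the leaves. It separates $k-1$ foliations on the Brieskorn sphere $\Sigma(2,3,6k-1)$, and the homotopies between these foliations are explicit. We also give a short proof of Bowden's lower bound for the number of components of the space of surface group actions on the circle.
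\end{abstract}
\maketitle

\section{Introduction}
By work of Larcanch\'e \cite{Lar} and Eynard-Bontemps \cite{Eyn}, two taut foliations of a closed $3$-manifold can be joined by a path of foliations as soon as their plane fields are homotopic. These paths pass through foliations with Reeb components, and in general tautness cannot be retained. Vogel \cite{Vog} found a taut foliation on $\Sigma(2,3,11)$ that has no taut deformation to the same foliation with the opposite orientation. The main theorem of Bowden's paper \cite{Bow} provides infinitely many manifolds with a pair of taut foliations that are homotopic as oriented foliations, but not as taut foliations, even when orientations are forgotten and diffeomorphic foliations are identified. We prove this theorem in the following form, any two of the foliations giving such a pair.

\begin{thmx}\label{main}
For each $k\geq 3$ the Brieskorn sphere $\Sigma(2,3,6k-1)$ carries $k-1$ smooth taut foliations that are smoothly homotopic as oriented foliations, but lie in distinct components of the space of taut foliations with the $C^0$-topology. They remain in distinct components in the space of unoriented taut foliations and in its quotient by the diffeomorphism group.
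\end{thmx}

The examples are Bowden's: they are modelled on the $n$-fold covers of $\PSL$ for $n=5,11,\dots,6k-7$. Circle actions of this kind were also studied by Matsuda \cite{Mtd}. To tell two of the foliations apart, Bowden deforms a path of foliations to a path of contact structures by a parametric version of the Eliashberg--Thurston theorem \cite{ETh}. He then applies Gray stability and compares twisting numbers, using Massot's classification results for contact structures on Seifert manifolds \cite{Mas}. The $C^0$-statement requires Vogel's uniqueness theorem \cite{Vog}, and the homotopies come from \cite{Lar}.

None of these results is needed below. The fundamental group contains two elements $u,v$ such that a power of $[u,v]$ is the class $h$ of the fiber. If the group acts on $\R$ with $h$ as the unit translation, then $u$ and $v$ have no common fixed point, so the closed curve
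\[x\longmapsto \big(u(x)-x,\ v(x)-x\big),\qquad x\in\R/\Z,\]
misses the origin. Its winding number cannot change under deformation, and for the $n$-th example it is $\pm n$. To pass from foliations to actions we use the classical theorem of Thurston and Levitt on foliations of circle bundles, which Bowden also uses for a different family of examples. Apart from textbook facts this is the only result quoted in the proof. The homotopies are obtained by inserting one Reeb component and then moving the centres of two hyperbolic rotations together. This is in the spirit of Thurston's foliations with varying Godbillon--Vey number \cite{Th2}.

Bowden's second disconnectedness theorem concerns the closed oriented surface $\Sigma_g$ of genus $g\geq2$. It too has a short proof by actions on the line.

\begin{thmx}\label{reps}
Let $2g-2=ne$ with $n,e\in\Z$ and $|n|\geq2$. Then the space of representations $\pi_1(\Sigma_g)\to\mathrm{Diff}_+(S^1)$ with Euler number $e$ has at least $n^{2g}+1$ path components, even in the $C^0$-topology.
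\end{thmx}

\noindent The restriction $|n|\geq2$ is implicit in \cite{Bow}, where it is recalled that the space is path connected for $|n|=1$. Mann \cite{Man} extended Theorem \ref{reps} to homeomorphisms, and further proofs are due to Matsumoto \cite{Mat} and to Bowden and Mann \cite{BM}. Our argument covers homeomorphisms as well. It is a discrete version of one in \cite[Section 9]{Bow}, suggested there by Matsumoto, which traps closed orbits near closed geodesics. We combine it with the device of testing finitely many open conditions through a semi-conjugacy, which is close to the approach of Mann, Manning and Weisman \cite{MMW}.

The results of \cite{Bow} on realising contact structures as deformations of foliations and on smooth rigidity of Anosov representations are neither used nor reproved here.

\subsection*{Outline of paper:} Section \ref{prelim} contains background and the definition of the winding number. The examples are constructed in Section \ref{examples}, and Theorem \ref{main} is proved in Section \ref{components}. Section \ref{surface} contains the proof of Theorem \ref{reps} and is independent of the two preceding sections.

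\subsection*{Conventions:} Foliations are smooth and of codimension one, and they are topologised by uniform convergence of their tangent plane fields. We write $[u,v]=uvu^{-1}v^{-1}$ and $T_y(x)=x+y$.

\section{Foliations and actions on the line}\label{prelim}

\subsection{Foliations:} A foliation is \emph{taut} if each leaf meets a closed transversal. On a Seifert manifold, a foliation transverse to the fibers is called \emph{horizontal}. It is taut, since the fibers are closed transversals. If the base is hyperbolic, then in the universal cover each leaf of a horizontal foliation projects diffeomorphically to $\mathbb{H}^2$, and so meets each lifted fiber exactly once.

\begin{thm}[Thurston \cite{Th1}, Levitt \cite{Lev}]\label{TL}
A cooriented foliation without closed leaves on an oriented circle bundle over a closed oriented surface of genus at least $2$ is isotopic to a horizontal foliation.
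\end{thm}

\subsection{M\"obius transformations:} Let $\HH$ be the group of increasing homeomorphisms of $\R$ that commute with $T_1$, with the topology of uniform convergence. We let $\PSL$ act on the Poincar\'e disc and its boundary circle. For $n\geq1$ let $\Pn\subset\HH$ be the group of all lifts of these boundary maps under the covering
\[q_n(x)=e^{-2\pi i n x}.\]
This is a copy of the universal cover of $\PSL$. It contains all translations, and its centre is generated by the deck transformation $T_{1/n}$.

\subsection{Winding numbers:} Let $\Gamma$ be a group with elements $u,v,h$, where $h$ is central and lies in the subgroup generated by $u$ and $v$. Call an action $\rho\colon\Gamma\to\HH$ \emph{normalised} if $\rho(h)=T_{\pm1}$. For such an action the map
\[D_\rho\colon\R/\Z\to\R^2,\qquad D_\rho(x)=\big(\rho(u)x-x,\ \rho(v)x-x\big)\]
misses the origin, since a common fixed point of $u$ and $v$ would be fixed by $h$.

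\begin{defn}
We write $w(\rho)$ for the absolute value of the \textbf{winding number} of $D_\rho$ about the origin.
\end{defn}

\begin{lem}\label{winding}
The number $w(\rho)$ is locally constant on the space of normalised actions. It takes the same value on normalised actions that are conjugate by a homeomorphism of $\R$.
\end{lem}
\begin{proof}
The first claim holds because $D_\rho$ depends continuously on $\rho$. Suppose that $\rho'=f\rho f^{-1}$. Then $f(x+1)=f(x)\pm1$, so $f$ induces a homeomorphism of $\R/\Z$. Each coordinate of
\[D_{\rho'}(f(x))=\big(f(\rho(u)x)-f(x),\ f(\rho(v)x)-f(x)\big)\]
has the same sign as the corresponding coordinate of $D_\rho(x)$ if $f$ is increasing, and of $-D_\rho(x)$ if $f$ is decreasing. Hence the linear homotopy from $D_{\rho'}\circ f$ to $\pm D_\rho$ misses the origin.
\end{proof}

\section{Brieskorn spheres and horizontal foliations}\label{examples}
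Throughout this section and the next we fix $k\geq3$ and set $m=6k-1$.

\subsection{The manifolds:} Let
\[G=\langle a,b\mid a^2=b^3\rangle,\qquad h=a^2=b^3,\qquad c=ab.\]
The quotient $G/\langle h\rangle=\Z_2*\Z_3$ is the orbifold fundamental group of a disc $O$ with cone points of orders $2$ and $3$, whose boundary is represented by $c$. Thus $G$ acts on the universal cover $\widetilde O$. It also acts on $\R$ by
\[\rho_0(a)=T_{1/2},\qquad \rho_0(b)=T_{1/3}.\]
The diagonal action on $\widetilde O\times\R$ is properly discontinuous. It is free, since only conjugates of powers of $a$ or $b$ have fixed points in $\widetilde O$. The quotient $X$ is a Seifert manifold over $O$ with fundamental group $G$.

Let $s$ be a coordinate on the boundary line of $\widetilde O$ preserved by $c$, chosen so that $c$ acts by $s\mapsto s+1$, and let $y$ be the coordinate on $\R$. Then $\partial X$ is the quotient of the $(s,y)$-plane by the translations $c=(1,\frac56)$ and $h=(0,1)$. We attach a solid torus $W=D^2\times S^1$ to $X$ by a linear map that sends the meridian to the primitive class $c^mh^{1-5k}=(m,\frac16)$. The resulting closed manifold $M$ has fundamental group
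\[\Gamma=\langle a,b,h\mid a^2=b^3=h,\ (ab)^{m}=h^{5k-1}\rangle .\]
The action $\rho_0$ identifies $H_1(X)$ with $\frac16\Z$ and sends the meridian to $\frac16$, so $H_1(M)=0$. The Seifert fibration extends to $M$, with base the hyperbolic orbifold $S^2(2,3,m)$. Thus $M$ is the Brieskorn sphere $\Sigma(2,3,m)$, the centre of $\Gamma$ is the infinite cyclic group $\langle h\rangle$, and $\Delta=\Gamma/\langle h\rangle$ is the $(2,3,m)$ triangle group.

We now set
\[a_j=b^jab^{-j},\qquad u=a_0a_1^{-1},\qquad v=a_2a_1^{-1}.\]

\begin{lem}\label{relation}
In $\Gamma$ we have $[u,v]^m=h^{-1}$. In particular, $w$ is defined for normalised actions of $\Gamma$.
\end{lem}
\begin{proof}
Since $a_j^{-1}=a_jh^{-1}$ and $a_0a_1a_2=c^3h^{-1}$, we have
\[[u,v]=a_0a_1^{-1}a_2a_0^{-1}a_1a_2^{-1}=(a_0a_1a_2)^2h^{-3}=c^6h^{-5}.\]
The $m$-th power of this element is $h^{6(5k-1)-5(6k-1)}=h^{-1}$.
\end{proof}

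\subsection{The actions:} Fix $n\in\{5,11,\dots,6k-7\}$, so that $n\equiv-1$ modulo $6$ and $n<m$. We deform $\rho_0$ inside $\Pn$ until it kills the meridian of $W$.

\begin{constr}\label{family}
For $t\geq0$ define $\omega=\omega(t)\in(0,\frac\pi6]$ by $2\cosh t\,\sin\omega=1$, and put
\[A_t=\begin{pmatrix} i\cosh t&-i\sinh t\\ i\sinh t&-i\cosh t\end{pmatrix},\qquad
C_t=\begin{pmatrix}e^{-i\omega}&0\\0&e^{i\omega}\end{pmatrix},\qquad B_t=A_t^{-1}C_t .\]
These matrices lie in $SU(1,1)$. The traces of $A_t$ and $B_t$ are $0$ and $-1$, so they act on the disc as rotations of orders $2$ and $3$. For $t>0$ the centres of these two rotations are distinct, because $C_t$ fixes only the origin and $A_t$ moves it.

Set $\delta(t)=\frac1n\big(\frac16-\frac{\omega}{\pi}\big)$. Since $n\equiv-1$ modulo $6$, the translation $T_{5/6-\delta(t)}$ is a lift under $q_n$ of $C_t\colon z\mapsto e^{-2i\omega}z$, and $T_{1/2}$ is a lift of $A_0\colon z\mapsto-z$. Let $\rho_t(a)$ be the continuous lift of the path $A_t$ that starts at $T_{1/2}$, and put
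\[\rho_t(c)=T_{5/6-\delta(t)},\qquad \rho_t(b)=\rho_t(a)^{-1}\rho_t(c).\]
Both $\rho_t(a)^2$ and $\rho_t(b)^3$ are deck transformations of $q_n$. They equal $T_1$ for $t=0$, and hence for all $t$. So $\rho_t\colon G\to\Pn$ is a smooth path of actions starting at $\rho_0$, with $\rho_t(h)=T_1$.

The function $\delta$ increases from $0$ towards $\frac1{6n}$. As $n<m$, there is $t_n>0$ with $\delta(t_n)=\frac1{6m}$. Then $\rho_{t_n}(c)^m=T_{5k-1}$, so $\rho_{t_n}$ descends to a normalised action $\sigma_n\colon\Gamma\to\Pn$.
\end{constr}

\begin{lem}\label{value}
We have $w(\sigma_n)=n$.
\end{lem}
\begin{proof}
The map $\sigma_n(a_j)$ covers a half-turn about a point $p_j$ of the disc. The points $p_0,p_1,p_2$ form an orbit of $B_{t_n}$ other than its centre, so they are the vertices of an equilateral triangle. Hence $\sigma_n(u)$ and $\sigma_n(v)$ cover hyperbolic translations whose axes $p_0p_1$ and $p_2p_1$ cross at $p_1$.

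Let $E\subset\R$ be the preimage under $q_n$ of the two endpoints of the first axis. It has $2n$ points in $[0,1)$. Both $\sigma_n(a_0)$ and $\sigma_n(a_1)$ preserve $E$ and have square $T_1$, so both move each point of $E$ forward by $n$ places. Thus $E$ is the fixed point set of $\sigma_n(u)$. These fixed points are hyperbolic, so the first coordinate of $D_{\sigma_n}$ changes sign at each of them.

The same reasoning applies to $v$ and the second coordinate. Since the axes cross, the zeros of the two coordinates alternate. The curve $D_{\sigma_n}$ therefore runs through the four quadrants in cyclic order, changing quadrant $4n$ times.
\end{proof}

\subsection{The foliations:} We next place the suspensions of the actions $\rho_t$ on the fixed manifold $X$.

\begin{lem}\label{suspension}
There is a smooth family of cooriented horizontal foliations $\mathcal G_t$ on $X$ with holonomy $\rho_t$, such that $\mathcal G_0$ is defined by $dy$ and $\mathcal G_t$ is defined near $\partial X$ by the closed form
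\[\alpha_t=dy-\delta(t)\,ds.\]
\end{lem}
\begin{proof}
Choose a smooth compactly supported function $\chi\geq0$ on $\widetilde O$ whose translates under $G/\langle h\rangle$ sum to $1$, and set
\[F_t(p,x)=\sum_{\gamma\in G/\langle h\rangle}\chi(\gamma p)\,\rho_0(\gamma)^{-1}\rho_t(\gamma)x .\]
The terms are well defined because $\rho_t(h)=\rho_0(h)=T_1$. Since $\rho_0$ acts by translations, we have
\begin{equation}\label{equiv}
\partial_xF_t>0,\qquad F_t(\gamma p,\rho_t(\gamma)x)=\rho_0(\gamma)F_t(p,x),\qquad F_0(p,x)=x.
\end{equation}
On a collar of the boundary line preserved by $c$, the function $x+\delta(t)s$ satisfies (\ref{equiv}) for $\gamma\in\langle c,h\rangle$. It therefore extends equivariantly to a collar of $\partial\widetilde O$. The conditions (\ref{equiv}) are convex, so by interpolating with a cut-off function on $O$ we may assume that $F_t$ agrees with this extension near the boundary.

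The graphs $y=F_t(p,x)$, one for each $x\in\R$, form a $G$-invariant foliation of $\widetilde O\times\R$ whose leaves are permuted by $\rho_t$. Its quotient is $\mathcal G_t$.
\end{proof}

Let $((r,\theta),\varphi)$ be the usual coordinates on $W=D^2\times S^1$. The form $\alpha_{t_n}=dy-\frac1{6m}ds$ vanishes on the meridian $(m,\frac16)$, so it equals $\lambda\,d\varphi$ for a constant $\lambda\neq0$ independent of $n$. Thus $\mathcal G_{t_n}$ extends by the meridian discs of $W$ to a cooriented horizontal foliation $\F_n$ of $M$. In particular, $\F_n$ is taut. A lifted regular fiber parametrises the leaves in the universal covers of both $X$ and $M$, so the action of $\Gamma$ on the leaf space of $\widetilde\F_n$ is $\sigma_n$.

\section{Components of the space of taut foliations}\label{components}
We first extend the winding number to all taut foliations on $M$. Note that every foliation on $M$ is coorientable, since $H_1(M)=0$.

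\begin{lem}\label{leafspace}
Let $\F$ be a taut foliation on $M$. The action of $\Gamma$ on the leaf space of its lift to the universal cover is conjugate to a normalised action $\rho_\F$ on $\R$. For $\F'$ in a neighbourhood of $\F$, the actions $\rho_{\F'}$ can be chosen to depend continuously on $\F'$.
\end{lem}
\begin{proof}
A closed leaf would have non-zero intersection number with a closed transversal through it. Since $H_1(M)=0$, there are no closed leaves. The preimage in $\Gamma$ of a torsion free subgroup of finite index in $\Delta$ defines a finite cover $\widehat M$ of $M$. This is a circle bundle over a closed hyperbolic surface, with fiber class $h$. By Theorem \ref{TL} we can isotope its fibration to be transverse to the pullback of $\F$. It is then transverse to the pullback of every foliation $\F'$ near $\F$.

Lift one of the new fibers to a line $L\subset\widetilde M$, and parametrise $L$ so that $h$ acts on it by $T_1$. Each leaf of $\widetilde\F'$ meets $L$ exactly once. This identifies the leaf space with $\R$, and $\rho_{\F'}(\gamma)x$ is the point where the leaf through $\gamma x$ meets $L$. These maps are increasing because $\F'$ is coorientable. The point $\rho_{\F'}(\gamma)x$ is found by lifting to the leaf the geodesic segment of $\mathbb H^2$ from the image of $\gamma x$ to that of $L$. It is therefore continuous in $(\F',x)$, by continuous dependence for ordinary differential equations with unique solutions.
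\end{proof}

Every automorphism $\psi$ of $\Gamma$ preserves the centre, so $\psi(h)=h^{\pm1}$ and $\rho_\F\circ\psi$ is again normalised. By Lemma \ref{winding} the number
\[d(\F)=\gcd\{\,w(\rho_\F\circ\psi)\mid\psi\in\mathrm{Aut}(\Gamma)\,\}\]
depends only on the unoriented foliation $\F$.

\begin{prop}\label{invariant}
The function $d$ is locally constant on the space of unoriented taut foliations on $M$ and is invariant under diffeomorphisms. Moreover, $d(\F_n)=n$.
\end{prop}
\begin{proof}
Each function $\F\mapsto w(\rho_\F\circ\psi)$ is locally constant by Lemmas \ref{winding} and \ref{leafspace}, and it depends only on the class of $\psi$ in $\mathrm{Out}(\Gamma)$. This group is finite. Indeed, it embeds in $\mathrm{Out}(\Delta)$ because $\mathrm{Hom}(\Gamma,\Z)=0$, and the outer automorphism group of a hyperbolic triangle group is the finite isometry group of its orbifold. So $d$ is locally constant.

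A lift of a diffeomorphism $f$ of $M$ conjugates $\rho_\F$ to $\rho_{f(\F)}\circ f_*$, so $d(f(\F))=d(\F)$.

Finally, $\sigma_n\circ\psi$ commutes with $T_{1/n}$. Hence $D_{\sigma_n\circ\psi}$ traverses a closed curve $n$ times, and $n$ divides $w(\sigma_n\circ\psi)$. Together with Lemma \ref{value} this gives $d(\F_n)=n$.
\end{proof}

\begin{prop}\label{homotopic}
The foliations $\F_n$ are smoothly homotopic to one another through cooriented foliations.
\end{prop}
\begin{proof}
Choose a smooth partition of unity $f_0,f_1,f_2$ on $[0,1]$ with $f_0=1$ near $0$ and $f_2=1$ near $1$, such that $f_0$ and $f_2$ have disjoint supports. We first turbulise $\F_n$ inside $W$ by means of the forms
\[\big(1-\nu f_1(r)\big)\lambda\,d\varphi+\nu f_1(r)\,dr,\qquad 0\leq\nu\leq1.\]
We then let $t$ decrease from $t_n$ to $0$, taking $\mathcal G_t$ on $X$ and the kernel of
\[f_0(r)\,\lambda\,d\varphi+f_1(r)\,dr+f_2(r)\,\alpha_t\]
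on $W$. The two stages fit together because $\alpha_{t_n}=\lambda\,d\varphi$.

Near the core of $W$ all these forms equal $\lambda\,d\varphi$. Elsewhere each is locally of the type $(1-f(r))\alpha+f(r)\,dr$, with $\alpha$ closed and linearly independent of $dr$. They are therefore non-vanishing and integrable. The foliation reached at $t=0$ does not depend on $n$. Concatenating these paths, reparametrised to be constant near their ends, gives the required homotopies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The $k-1$ taut foliations $\F_5,\F_{11},\dots,\F_{6k-7}$ are homotopic as oriented foliations by Proposition \ref{homotopic}. By Proposition \ref{invariant}, $d$ defines a locally constant function on each of the spaces in the statement, and it takes distinct values on these foliations.
\end{proof}

\begin{rem}
By Lemma \ref{leafspace}, the direction in which $h$ moves the leaves of a cooriented taut foliation is also locally constant. Hence no taut foliation on $M$ has a taut deformation to the same foliation with the opposite coorientation. This argument also applies for $k=2$, where it gives the obstruction in Vogel's example.
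\end{rem}

\section{Representations of surface groups}\label{surface}
For $f\in\HH$ let $\tau(f)=\lim_{j\to\infty}f^j(0)/j$ be the translation number. It is continuous and invariant under conjugation, and it satisfies
\[\tau(f^jT_p)=j\,\tau(f)+p,\qquad |f(x)-x-\tau(f)|\leq1\]
for $j,p\in\Z$ and $x\in\R$ (see \cite{Ghy}). Its class modulo $\Z$ is the rotation number of the induced map of the circle.

Conjugation by a reflection changes the sign of the Euler number, so in Theorem \ref{reps} we may assume that $e,n>0$. Set
\[\Gamma_e=\Big\langle a_1,b_1,\dots,a_g,b_g,h\ \Big|\ h\text{ central},\ \prod_{i=1}^g[a_i,b_i]=h^e\Big\rangle,\]
and let $\mathcal R$ be the space of actions $\rho\colon\Gamma_e\to\HH$ with $\rho(h)=T_1$. By lifting the generators, any path of circle actions of $\pi_1(\Sigma_g)$ with Euler number $e$ lifts to a path in $\mathcal R$.

Fix a Fuchsian representation of $\pi_1(\Sigma_g)$. Its Euler number is $\pm(2g-2)$. So, for a suitable orientation, any lifts of its generators to $\Pn$ have product of commutators $T_{(2g-2)/n}=T_e$, and they define an action $\sigma\in\mathcal R$. This embeds $\Gamma_e$ as a cocompact lattice in $\Pn$, of index $n$ in the preimage of the Fuchsian group. Since all non-trivial elements of the Fuchsian group are hyperbolic, $\tau\circ\sigma$ takes values in $\frac1n\Z$. By changing the lifts we can prescribe these values on the $a_i,b_i$ arbitrarily.

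All orbits of $\sigma$ are dense. To see this, take a minimal set of the induced action on $\R/\Z$. Its translates by multiples of $\frac1n$ are minimal, hence pairwise equal or disjoint. They cover the circle because the Fuchsian action is minimal. By connectedness each is the whole circle.

The next statement is a form of Mann's rigidity theorem \cite{Man}.

\begin{prop}\label{clopen}
The set $Z=\{\rho\in\mathcal R\mid\tau\circ\rho=\tau\circ\sigma\}$ is open and closed in $\mathcal R$. For each $\rho\in Z$ there is a continuous non-decreasing surjection $\phi\colon\R\to\R$ with $\phi\circ\rho(\gamma)=\sigma(\gamma)\circ\phi$ for all $\gamma\in\Gamma_e$.
\end{prop}
\begin{proof}
The set $Z$ is closed because $\tau$ is continuous. Let $\rho\in Z$. Following Ghys \cite{Ghy}, put
\[\phi(x)=\sup_{\gamma\in\Gamma_e}\sigma(\gamma)^{-1}\rho(\gamma)x.\]
As the translation numbers agree, $\phi(x)\leq x+2$. The map $\phi$ is non-decreasing and equivariant. Its image is $\sigma$-invariant and hence dense, so $\phi$ is continuous and onto. It is uniformly continuous because it commutes with $T_1$.

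We now identify $\Gamma_e$ with $\sigma(\Gamma_e)$. Choose a compact set $K$ with $\Pn=\Gamma_eK$, and a hyperbolic one-parameter subgroup $f_t$ of $\Pn$ for which $f_t(0)$ is strictly increasing in $t$. Set
\[S=\Gamma_e\cap K\{f_t\mid1\leq t\leq2\}K^{-1},\qquad \epsilon=\min_{\kappa\in K}\big(\kappa f_1(0)-\kappa(0)\big)>0.\]
The set $S$ is finite, so every $\rho'\in\mathcal R$ near $\rho$ satisfies
\[|\phi\circ\rho'(s)-\phi\circ\rho(s)|<\epsilon\quad\text{for all }s\in S.\]
We claim that such a $\rho'$ lies in $Z$. It is enough to show that $\tau(\gamma)=0$ implies $\tau(\rho'(\gamma))\geq0$. For if $\tau(\gamma)=p/n$, we can apply this to $\gamma^nh^{-p}$ and its inverse to obtain $\tau(\rho'(\gamma))=p/n$.

So let $\gamma\neq1$ and $\tau(\gamma)=0$. Then $\gamma$ is the lift with fixed points of a hyperbolic element, so $\gamma=\eta f_t\eta^{-1}$ for some $\eta\in\Pn$ and $t>0$. After replacing $\gamma$ by a positive power, we may write $t=N\ell$ with $N$ a positive integer and $1\leq\ell\leq2$. For $0\leq j\leq N$ write
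\[\eta f_{j\ell}=\gamma_j\kappa_j,\qquad\gamma_j\in\Gamma_e,\ \kappa_j\in K,\]
where we take $\gamma_N=\gamma\gamma_0$ and $\kappa_N=\kappa_0$. Then $s_j=\gamma_{j-1}^{-1}\gamma_j=\kappa_{j-1}f_\ell\kappa_j^{-1}$ lies in $S$, and $s_1\cdots s_N=\gamma_0^{-1}\gamma\gamma_0$. Choose points $y_j$ with $\phi(y_j)=\kappa_j(0)$ and $y_N=y_0$. We have
\[\phi(\rho'(s_j)y_j)>s_j\kappa_j(0)-\epsilon=\kappa_{j-1}f_\ell(0)-\epsilon\geq\kappa_{j-1}(0)=\phi(y_{j-1}),\]
and so $\rho'(s_j)y_j>y_{j-1}$. Composing these inequalities gives $\rho'(\gamma_0^{-1}\gamma\gamma_0)y_0>y_0$. Hence $\tau(\rho'(\gamma))\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reps}]
The choices of $\sigma$ induce $n^{2g}$ smooth circle actions with Euler number $e$, which are distinguished by the rotation numbers of the $a_i,b_i$. By Proposition \ref{clopen} these numbers are constant along any path starting at one of them. This gives $n^{2g}$ path components.

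There is also a representation into $\PSL$, acting on the circle in the standard way, with Euler number $e$, since every integer of absolute value at most $2g-2$ is realised in this way \cite{Gol}. Suppose that it lies in one of the components above. It then has a lift $\rho\in Z$ for some $\sigma$. Take $\gamma\neq1$ with $\tau(\sigma(\gamma))=0$. The function $\sigma(\gamma)x-x$ changes sign $2n\geq4$ times on $\R/\Z$. Taking preimages under $\phi$ shows that $\rho(\gamma)x-x$ changes sign at least as often. This is impossible, since a non-trivial M\"obius transformation has at most two fixed points. So there is at least one further component.
\end{proof}

\end{document}
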